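# Irreducibility of dynatomic curves of large degree in every characteristic

Claude

*Autonomous unpublished manuscript*

**Résumé.** On montre que la courbe dynatomique de période $n$ de $z^d+c$ est géométriquement irréductible en toute caractéristique ne divisant pas $d$, dès que $d\ge n^2-n+2$.

**Abstract.** We prove that the dynatomic curve of period $n$ of $z^d+c$ is geometrically irreducible in every characteristic not dividing $d$, as soon as $d\ge n^2-n+2$. To this end we show that two components can meet only on an explicit hypersurface whose degree does not depend on $d$, and that no component lies on a hypersurface of small degree. The method also shows that the Galois group is nearly maximal. An example in characteristic $2$ shows that some hypothesis on $d$ is necessary.

**MSC (2020):** 37P05, 37P25, 14H25, 12F10.
**Keywords:** dynatomic curves, periodic points, reduction modulo $p$, Galois groups.

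**Contents.** 1. Introduction. 2. Reduction to the study of hypersurfaces containing a component. 3. Vector fields tangent to a component. 4. A non-degeneracy theorem. 5. A theorem on the Galois group. A. Computation in characteristic 2.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$, let $d\ge2$ be an integer invertible in $k$, and put $f(z)=z^d+c$. The points of period $n$ of $f$ are the roots of the dynatomic polynomial
$$\Phi_n=\prod_{m\mid n}\bigl(f^m(z)-z\bigr)^{\mu(n/m)}\in k[z,c],$$
which defines a plane curve $Y_1(n)$. Over $\mathbb C$ this curve is irreducible, by Bousch [Bo] for $d=2$ and by Lau–Schleicher [LS] and Morton [Mo] in general (see also [GO]). We are interested in whether it remains irreducible when $p>0$.

For given $d$ and $n$ this is so for all but finitely many $p$. Morton [Mo] gave a sufficient condition in terms of a discriminant attached to $d$ and $n$. Doyle, Krieger, Obus, Pries, Rubinstein-Salzedo and West [DK] obtained further criteria, which apply to some of the primes dividing it. Doyle and Poonen [DP] showed, without deciding irreducibility, that the gonalities of the components tend to infinity with $n$. Our main result places no restriction on $p$ beyond $p\nmid d$.

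**Theorem 1.** *Let $n\ge2$ and $d\ge n^2-n+2$. Then $\Phi_n$ is irreducible over every algebraically closed field in which $d$ is invertible.*

The statement is false without a hypothesis on $d$: the polynomial $\Phi_3$ of $z^3+c$ is reducible over $\overline{\mathbb F}_2$ (Appendix A). For each period, however, such exceptions are finite in number.

**Corollary 2.** *For each $n\ge 2$ there are only finitely many pairs $(d,p)$, with $p$ a prime not dividing $d$, such that $\Phi_n$ is reducible over $\overline{\mathbb F}_p$.*

We do not settle the case where $d$ is fixed and $n$ is large. In particular, the question remains open for $z^2+c$.

The roots of $\Phi_n$ form $r=(\deg_z\Phi_n)/n$ cycles, so its Galois group lies in $W=(\mathbb Z/n)^r\rtimes S_r$. In characteristic zero it equals $W$ ([Bo], [LS]). We obtain the following analogue.

**Theorem 3.** *Let $n\ge2$ and $d\ge7n^2$, and suppose that $d(d^n-1)$ is invertible in $k$. Then the Galois group of $\Phi_n$ over $k(c)$ contains the subgroup $\{(v,\sigma):\sum v_i=0,\ \sigma\in A_r\}$, which has index $2n$ in $W$.*

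Embed $Y_1(n)$ in affine space by means of the whole orbit of $z$. A component which is not very large must meet the rest of the curve $f^n(z)=z$ at many points, and these points are singular. Comparing such a count with a bound on the singularities is a classical route to absolute irreducibility (see for instance [JMW]). Here we show that the intersection points lie on a hypersurface of degree $n(n-1)/2$, whatever the value of $d$. This bounds their number, provided the component is not contained in the hypersurface. The essential point is therefore the following.

**Theorem 4.** *Let $n\ge 2$, let $Y$ be an irreducible component of $Y_1(n)$, and let $P$ be a nonzero homogeneous polynomial in $n$ variables of degree at most $d-2-n(n-1)/2$. Then $P(z,f(z),\dots,f^{n-1}(z))$ does not vanish identically on $Y$.*

The idea is that $c$ has poles of much higher order than the points of the orbit. Differentiating a relation of small degree and expanding in $1/c$ therefore produces many new relations, one for each of a series of vector fields. At a parameter where the critical point is periodic, these fields become triangular, and together with their brackets they span all directions.

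Section 2 deduces Theorem 1 from Theorem 4. Section 3 constructs the vector fields, and Section 4 proves Theorem 4. Section 5 treats several cycles at once and proves Theorem 3. The appendix is not used elsewhere.

**Convention.** Throughout, $n\ge2$ and
$$\delta=1/d\in k,\qquad e=n(n-1)/2,\qquad G=f^n(z)-z.$$
Coordinates are indexed by $\mathbb Z/n=\{0,\dots,n-1\}$. We put $x_i=f^i(z)$ for $0\le i\le n-1$, and $x=(x_i)$. A *form* is a homogeneous element of $k[X_0,\dots,X_{n-1}]$. A *component* $Y$ is given by an irreducible factor $G_1$ of $\Phi_n$, monic in $z$. A form $P$ *vanishes on $Y$* if $P(x)=0$ in the domain $\mathcal O_Y=k[z,c]/(G_1)$.

## 2. Reduction to the study of hypersurfaces containing a component

### 2.1 The branches at infinity

Write $c=-s^d$ and $t=s^{1-d}$. We embed $k(c)$ in $K=k((1/s))$ and denote by $\deg$ the degree in $s$. The description of the roots of $G$ by itineraries is standard (cf. [Mo], [DP]).

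For $\varepsilon\in\mu_d^n$, Hensel's lemma gives a unique $w(\varepsilon)\in k[[t]]^n$ such that
$$w_i^d=1+tw_{i+1},\qquad w_i(0)=\varepsilon_i. \tag{1}$$
Then $f(sw_i)=sw_{i+1}$. Hence $z_\varepsilon=sw_0(\varepsilon)$ is a root of $G$, with orbit $sw(\varepsilon)$.

**Proposition 5.** *Let $\varepsilon\ne\varepsilon'$, and let $m(\varepsilon,\varepsilon')$ be the first index at which they differ. Then*
$$\deg(z_\varepsilon-z_{\varepsilon'})=1-(d-1)\,m(\varepsilon,\varepsilon').$$
*In particular $G=\prod_\varepsilon(z-z_\varepsilon)$ is separable, and the roots of $\Phi_n$ are the $z_\varepsilon$ of exact period $n$.*

*Proof:* Put $w=w(\varepsilon)$ and $w'=w(\varepsilon')$. If $\varepsilon_i\neq\varepsilon_i'$, then $w_i-w_i'$ is a unit of $k[[t]]$. If $\varepsilon_i=\varepsilon'_i$, then $w_i-w_i'$ is a unit multiple of $w_i^d-w_i'^d=t(w_{i+1}-w'_{i+1})$. So $w_0-w_0'$ has order $m(\varepsilon,\varepsilon')$ in $t$. $\square$

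**Lemma 6.** *Let $S\subset\mu_d^n$ have cardinality $D$. Then*
$$\deg\prod_{\varepsilon\in S,\ \varepsilon'\notin S}(z_\varepsilon-z_{\varepsilon'})\ \ge\ D(d^n-D)\,d^{1-n}.$$

*Proof:* For $1\le l\le n-1$ and $u\in\mu_d^l$, let $N_u$ be the number of elements of $S$ beginning with $u$. By the Cauchy–Schwarz inequality, the number of pairs $\varepsilon\in S$, $\varepsilon'\notin S$ with $m(\varepsilon,\varepsilon')\ge l$ is
$$\sum_uN_u(d^{n-l}-N_u)\le Dd^{n-l}-D^2d^{-l}=d^{-l}D(d^n-D).$$
Summing over $l$ gives $(d-1)\sum m(\varepsilon,\varepsilon')\le(1-d^{1-n})D(d^n-D)$. We conclude by Proposition 5. $\square$

**Lemma 7.** *Let $G_1\in k[z,c]$ be a factor of $G$, monic of degree $D$ in $z$. Every monomial $z^ic^j$ occurring in $G_1$ satisfies $i+j\equiv D \pmod{d-1}$.*

*Proof:* The roots of $G_1$ lie in $s\,k[[t]]$, so the coefficient of $z^i$ lies in $s^{D-i}k[[t]]$. Thus $dj\equiv D-i \pmod{d-1}$. $\square$

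### 2.2 Construction of the form $R$

**Definition 8.** Let $M$ be the $n\times n$ matrix of linear forms, and $b$ the column vector, given by
$$(M\xi)_i=X_{i+1}(\xi_i-\delta\xi_{i+1}),\qquad b_i=X_{i+1}.$$
Let $v_0$ be the column vector with all entries $1$, and put $v_l=M^{l-1}b$ for $l\ge1$. The entries of $v_l$ are forms of degree $l$. We set
$$R=\det(v_0,v_1,\dots,v_{n-1}).$$

This is a form of degree $e$. It is nonzero by Proposition 15 below, whose proof does not use the rest of this section.

Put $\lambda=\prod_{i=0}^{n-1}dx_i^{d-1}$. Let $y$ be the row vector with entries $y_j=\prod_{i=j+1}^{n-1}dx_i^{d-1}$, so that $y_{n-1}=1$. The chain rule gives
$$\partial_zG=\lambda-1,\qquad \partial_cG=y\,v_0. \tag{2}$$
The $i$-th entry of $yM(x)$ is $y_ix_{i+1}-\delta y_{i-1}x_i$. We have $\delta y_{i-1}x_i=y_ix_i^d$ for $i\ge1$, and $y_0x_0^d=\delta\lambda x_0$. Moreover $x_{i+1}\equiv x_i^d+c$ modulo $G$ for all $i\in\mathbb Z/n$. It follows that
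$$yM(x)\equiv c\,y+\delta x_0(\lambda-1)\,(1,0,\dots,0)\pmod G. \tag{3}$$

**Proposition 9.** *Let $G=G_1G_2$ be a factorization in $k[z,c]$ into polynomials monic in $z$. Then $R(x)$ belongs to the ideal $J=(G_1,G_2)$.*

*Proof:* By the Leibniz rule and (2), the ideal $J$ contains $G$, $\lambda-1$ and $yv_0$.

We claim that it also contains $y\,b(x)$. Let $\kappa$ be an indeterminate, and put $u=\kappa^{d-1}$ and $f_u(z)=uz^d+c$. Then
$$f_u^n(z)-z=\kappa^{-1}G(\kappa z,\kappa c)=\bigl[\kappa^{-D}G_1(\kappa z,\kappa c)\bigr]\bigl[\kappa^{D-1}G_2(\kappa z,\kappa c)\bigr],$$
where $D=\deg_zG_1$. By Lemma 7 and the congruence $d^n\equiv1\pmod{d-1}$, both factors lie in $k[z,c,u^{\pm1}]$. Differentiating with respect to $u$ at $u=1$ gives $\sum_jy_jx_j^d\in J$. Since $y\,b(x)\equiv\sum_j y_jx_j^d+c\,yv_0$ modulo $G$, the claim follows.

By (3) we have $yM(x)\equiv cy$ modulo $J$. Hence $y\,v_l(x)\in J$ for all $l\ge0$. Multiplying by the adjugate of the matrix $(v_0(x),\dots,v_{n-1}(x))$ gives $R(x)y\equiv0$ modulo $J$, and $y_{n-1}=1$. $\square$

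### 2.3 Proof of Theorem 1

We admit Theorem 4, which is proved in Section 4. Suppose $d\ge n^2-n+2=2e+2$. Let $Y$ be a component, defined by a factor $G_1$ of degree $D$ in $z$. Write $G=G_1G_2$ and $G_1=\prod_{\varepsilon\in S}(z-z_\varepsilon)$.

The form $R$ is nonzero of degree $e\le d-2-e$, so $R(x)\ne0$ in $\mathcal O_Y$ by Theorem 4. By Proposition 9, $G_2$ divides $R(x)$ in $\mathcal O_Y$.

Now take norms to $k[c]$. The norm of $R(x)$ is $\prod_{\varepsilon\in S}s^eR(w(\varepsilon))$, which is nonzero of degree at most $eD$. The norm of $G_2$ is the product in Lemma 6. Hence $D(d^n-D)d^{1-n}\le eD$, that is,
$$d^n-D\le e\,d^{n-1}<d^n/2 .$$
So every irreducible factor of $\Phi_n$ has degree greater than $d^n/2$ in $z$, and there is only one. $\square$

*Proof of Corollary 2:* Theorem 1 leaves finitely many values of $d$. For each of them, $\Phi_n\in\mathbb Z[z,c]$ is irreducible over $\mathbb C$ by [LS] or [Mo]. By the Noether–Ostrowski theorem it is then irreducible over $\overline{\mathbb F}_p$ for all but finitely many $p$. $\square$

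## 3. Vector fields tangent to a component

### 3.1 Logarithmic vector fields

Put $\theta_i=X_i\,\partial/\partial X_i$. A *field of weight $\nu$* is a derivation $U=\sum_iU_i\theta_i$ whose coefficients $U_i$ are forms of degree $\nu$. We identify it with the column vector $(U_i)$. Thus $v_l$ is a field of weight $l$, and $v_0$ is the Euler field. Since the $\theta_i$ commute,
$$[U,U']_i=U(U_i')-U'(U_i).$$

Fix a component $Y$, and let $S\subset\mu_d^n$ index the roots of its equation.

**Definition 10.** A field $U$ of weight $\nu$ is *tangent* if $U(P)$ vanishes on $Y$ for every form $P$ of degree $m$ that vanishes on $Y$ and satisfies $m+\nu\le d-2$.

Tangent fields are closed under sums of equal weight, under multiplication by forms, and under brackets.

### 3.2 Differentiation of a relation

**Lemma 11.** *A form $P$ of degree $m\le d-2$ that vanishes at every point of $S$ vanishes on $Y$.*

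*Proof:* For $\varepsilon\in S$ we have $s^mP(w(\varepsilon))\in s^mt\,k[[t]]$, which has degree at most $m-(d-1)<0$. The product of these elements is the norm of $P(x)$, a polynomial in $c$. It must therefore be zero. $\square$

**Proposition 12.** *The fields $v_l$, for $l\ge0$, are tangent.*

*Proof:* This is clear for $v_0$. Let $P$ be a form of degree $m$ vanishing on $Y$. Let $\varepsilon\in S$, $w=w(\varepsilon)$, and $\xi_i=(t/w_i)\,dw_i/dt$. Differentiating (1) gives
$$d\,(1+tw_{i+1})\,\xi_i=tw_{i+1}(1+\xi_{i+1}),$$
that is, $(1+tM(w))\xi=\delta t\,b(w)$. Hence $\xi=-\delta\sum_{l\ge1}(-t)^lv_l(w)$.

Differentiating the identity $P(w)=0$ now yields
$$\sum_{l\ge1}(-t)^l\,(v_lP)(w)=0 .$$
Suppose that $v_1P,\dots,v_{l-1}P$ vanish on $Y$ and that $m+l\le d-2$. Dividing by $t^l$ and setting $t=0$ gives $(v_lP)(\varepsilon)=0$. This holds for every $\varepsilon\in S$, so $v_lP$ vanishes on $Y$ by Lemma 11. $\square$

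### 3.3 Restriction to the hyperplane $X_0=0$

A bar denotes reduction modulo $X_0$. For a field $U$ put $\bar U=\sum_{i\ge1}\bar U_i\theta_i$. Then $\overline{U(P)}=\bar U(\bar P)$ for every polynomial $P$.

**Definition 13.** Let $1\le j\le n$. A field $U$ has *level $j$* if $\bar U_i\in k[X_{i+1},\dots,X_{n-1}]$ for $0\le i<j$ and $\bar U_i=0$ for $j\le i\le n-1$. (For $i=n-1$ this polynomial ring is $k$.) Its *leading coefficient* is $\bar U_{j-1}$.

For example, $v_0$ has level $n$ and leading coefficient $1$.

**Lemma 14.** *Let $U$ be a field of any level, and let $E$ have level $j$ and leading coefficient $\pi$. Then $[U,E]$ has level $j$ and leading coefficient $\bar U(\pi)$.*

*Proof:* The reduction of $[U,E]_i$ is
$$\sum_{m>i}\bar U_m\,\theta_m\bar E_i-\sum_{i<m<j}\bar E_m\,\theta_m\bar U_i ,$$
which lies in $k[X_{i+1},\dots,X_{n-1}]$. The second sum is empty for $i\ge j-1$. The first is zero for $i\ge j$, and equals $\bar U(\pi)$ for $i=j-1$. $\square$

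For $1\le j\le n-1$ put
$$E_j=\prod_{m=j+1}^{n-1}(M-X_m)\;b .$$
This is $v_{n-j}$ plus a combination of $v_1,\dots,v_{n-j-1}$ whose coefficients are forms. It is therefore a tangent field of weight $n-j$.

**Proposition 15.** *The field $E_j$ has level $j$, with leading coefficient*
$$\pi_j=X_j\,\tau_j\prod_{m=j+1}^{n-1}(X_j-X_m),\qquad\text{where}\quad \tau_j=\sum_{l=j}^{n-1}\ \prod_{m=j+1}^{l}\frac{\delta X_m}{X_m-X_j}.$$
*We have $\tau_{n-1}=1$, and for $j\le n-2$*
$$\theta_{n-1}\tau_j=\frac{-X_j}{X_{n-1}-X_j}\prod_{m=j+1}^{n-1}\frac{\delta X_m}{X_m-X_j}. \tag{4}$$
*Finally, $\bar R=\pm\pi_1\cdots\pi_{n-1}$. In particular $R\ne0$.*

*Proof:* The field $E_{n-1}=b$ has level $n-1$, because $b_{n-1}=X_0$. For $j\le n-2$,
$$(E_j)_i=(X_{i+1}-X_{j+1})(E_{j+1})_i-\delta X_{i+1}(E_{j+1})_{i+1}.$$
If $E_{j+1}$ has level $j+1$, the reduction of this expression is zero for $i\ge j$ and lies in $k[X_{i+1},\dots,X_{n-1}]$ for $i<j$. So $E_j$ has level $j$.

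To compute $\pi_j$, work over $k(X_1,\dots,X_{n-1})$ with the vectors $\xi$ such that $\xi_{n-1}=0$. This space contains $(\bar b_i)$ and is stable under $\bar M$. Consider the linear form $\ell(\xi)=\sum_{i=j-1}^{n-2}\ell_i\xi_i$, where
$$\ell_{j-1}=1,\qquad \ell_i=\frac{\delta X_i\,\ell_{i-1}}{X_{i+1}-X_j}\quad(j\le i\le n-2).$$
These relations say exactly that $\ell(\bar M\xi)=X_j\,\ell(\xi)$. The value of $\ell$ on the reduced coefficient vector of $E_j$ is $\pi_j$. Hence
$$\pi_j=\prod_{m=j+1}^{n-1}(X_j-X_m)\sum_{i=j-1}^{n-2}\ell_iX_{i+1}.$$
The first term of the sum is $X_j$, and for $i\ge j$ the term of index $i$ is the preceding one multiplied by $\delta X_{i+1}/(X_{i+1}-X_j)$. So the sum equals $X_j\tau_j$.

For $j\le n-2$, only the last term of $\tau_j$ involves $X_{n-1}$. This gives (4), and shows that every $\pi_j$ is nonzero.

Lastly, column operations give $R=\det(v_0,E_{n-1},\dots,E_1)$. Modulo $X_0$ and up to the order of the columns, this matrix is triangular with diagonal $\pi_1,\dots,\pi_{n-1},1$. $\square$

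## 4. A non-degeneracy theorem

### 4.1 Periodic critical points

We shall use the following observation twice. By (2) we have $\partial_zG(0,c)=-1$, so that
$$\text{for } c_0\in k,\ \text{ the point } 0 \text{ is never a multiple root of } G(z,c_0). \tag{5}$$

**Lemma 16.** *Every component $Y$ contains a point whose orbit $a=(a_0,\dots,a_{n-1})$ has $a_0=0$ and pairwise distinct coordinates.*

*Proof:* The polynomial $G_1(0,c)=\pm\prod_{\varepsilon\in S}z_\varepsilon$ has positive degree, so it has a root $c_0$. Suppose that $0$ had period $m<n$ for the parameter $c_0$. Then $m\mid n$, and both $G_1$ and $f^m(z)-z$ vanish at $(0,c_0)$. Their product divides $G$ by Proposition 5. This contradicts (5). $\square$

### 4.2 Construction of a frame

**Proposition 17.** *Let $a$ be as in Lemma 16. For $1\le j\le n$ there is a tangent field $U^{(j)}$ of level $j$ and weight at most $(n-j)(n-j+1)/2$ whose leading coefficient does not vanish at $a$.*

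*Proof:* We argue by descending induction, starting from $U^{(n)}=v_0$. Suppose that $U^{(n)},\dots,U^{(j+1)}$ have been constructed. If $\pi_j(a)\ne0$, take $U^{(j)}=E_j$.

Suppose instead that $\pi_j(a)=0$. As $a_1,\dots,a_{n-1}$ are distinct and nonzero, $\tau_j(a)=0$. Then $j\le n-2$, and (4) shows that $(\theta_{n-1}\pi_j)(a)\ne0$.

The polynomial $\pi_j$ involves only $X_j,\dots,X_{n-1}$. The vectors
$$\bigl(U^{(m)}_i(a)\bigr)_{j\le i\le n-1},\qquad j<m\le n,$$
form a triangular basis of $k^{n-j}$. Hence $(U^{(m)}\pi_j)(a)\ne0$ for some $m>j$.

Take $U^{(j)}=[U^{(m)},E_j]$. It is tangent. By Lemma 14 it has level $j$, and its leading coefficient is nonzero at $a$. Its weight is at most
$$(n-j-1)(n-j)/2+(n-j)=(n-j)(n-j+1)/2 .\qquad\square$$

### 4.3 Proof of Theorem 4

Suppose the theorem fails. Let $P$ be a nonzero form of least degree $m$ vanishing on $Y$. Then $1\le m\le d-2-e$.

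The fields of Proposition 17 are tangent of weight at most $e$. Therefore
$$\sum_iU^{(j)}_i(x)\,(\theta_iP)(x)=0\quad\text{in }\mathcal O_Y,\qquad 1\le j\le n.$$
The determinant of this system does not vanish at $a$, so it is nonzero in the domain $\mathcal O_Y$. Hence every $\theta_iP$ vanishes on $Y$.

The $x_i$ are nonzero in $\mathcal O_Y$, so every $\partial P/\partial X_i$ vanishes on $Y$. By minimality of $m$, all these derivatives are zero polynomials. This is impossible if $p=0$. If $p>0$, then $P$ is the $p$-th power of a form of smaller degree, which also vanishes on $Y$. This contradicts minimality. $\square$

## 5. A theorem on the Galois group

In this section $d(d^n-1)$ is invertible in $k$, so that $\delta^n\ne1$.

### 5.1 The eigenvalues attached to two cycles

The characteristic polynomial of $M$ is
$$\chi(X,T)=\prod_i(T-X_i)-(-\delta)^n\prod_iX_i .$$
Its constant term is $(-1)^n(1-\delta^n)\prod_i X_i$. Since $c-x_{i+1}\equiv-x_i^d$, we have
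$$\chi(x,c)\equiv(-\delta)^n\,x_0\cdots x_{n-1}\,(\lambda-1)\pmod G. \tag{6}$$

**Lemma 18.** *Let $x',x''\in K^n$ be the orbits of two roots of $\Phi_n$ lying in distinct cycles. Then $\chi(x',T)$ and $\chi(x'',T)$ have no common root.*

*Proof:* Let $\alpha$ be a common root. It is integral over $k[c]$.

Extend $\deg$ to an algebraic closure of $K$. For any $\varepsilon$, the roots of $\chi(sw(\varepsilon),T)$ have degree at most $1$ and their product has degree $n$, so each has degree $1$. Thus every conjugate of $\alpha$ over $k(c)$ has degree $1$, and the norm of $\alpha$ is a nonconstant polynomial.

It follows that $\alpha$ lies in a maximal ideal of the ring $k[c][x',x'',\alpha]$. Modulo this ideal, both $\prod x_i'$ and $\prod x_i''$ vanish. So two distinct roots of $G$ reduce to $0$, which contradicts (5). $\square$

### 5.2 Irreducibility over the field of several cycles

**Proposition 19.** *Let $L\subset K$ be generated over $k(c)$ by $h\ge1$ distinct cycles $x^{(1)},\dots,x^{(h)}$ of roots of $\Phi_n$. If $d>2e+2hn^2$, the remaining roots of $\Phi_n$ are all conjugate over $L$.*

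*Proof:* Let $B$ be the integral closure of $k[c]$ in $L$. Let $G_1\in B[z]$ be the minimal polynomial of one of the remaining roots, and let $D$ be its degree. Write
$$G=G_1G_2,\qquad J=(G_1,G_2)\subset B[z],\qquad \mathcal O=B[z]/(G_1).$$
As before, $J$ contains $G$ and $\lambda-1$. By (6) it contains $\chi(x,c)$.

Put $\Psi(T)=\prod_j\chi(x^{(j)},T)$. By transitivity of the different, the different of $B$ over $k[c]$ divides $\prod_j\partial_zG(x_0^{(j)},c)$. By (6) it therefore divides $\Psi(c)$. So the derivation $\Psi(c)\,\partial_c$ of $L$ preserves $B$.

Applying this derivation to the coefficients of $G=G_1G_2$ gives $\Psi(c)\,yv_0\in J$. We have $Mv_0=(1-\delta)b$ with $\delta\ne1$, so (3) gives $\Psi(c)\,y\,v_l(x)\in J$ for all $l$. As in Proposition 9, it follows that $\Psi(c)R(x)\in J$.

Let $\rho$ be the resultant in $T$ of $\Psi(T)$ and $\chi(x,T)$. It is homogeneous of degree $hn^2$ in the coordinates of the $h+1$ cycles, and it lies in the ideal generated by $\Psi(c)$ and $\chi(x,c)$. Hence $\rho R(x)\in J$, so $G_2$ divides $\rho R(x)$ in $\mathcal O$. Moreover $\rho R(x)\neq 0$ in $\mathcal O$, by Lemma 18 and Theorem 4.

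Take norms to $k[c]$, using the $D\,[L:k(c)]$ embeddings of $\mathcal O$ in $K$. The norm of $\rho R(x)$ has degree at most $(e+hn^2)D\,[L:k(c)]$. Applying Lemma 6 to each embedding of $L$, the norm of $G_2$ has degree at least $D(d^n-D)d^{1-n}[L:k(c)]$. Thus
$$d^n-D\le(e+hn^2)\,d^{n-1}<d^n/2,$$
and there is only one possible $G_1$. $\square$

### 5.3 Proof of Theorem 3

Let $\Gamma\subset W$ be the Galois group. We have $d\ge 7n^2>2e+6n^2$. By Theorem 1 and Proposition 19 with $h\le3$, the group $\Gamma$ is transitive on quadruples of roots lying in four distinct cycles. In particular its image in $S_r$ is $4$-transitive.

By Section 2.3, $r>d^n/(2n)>24$. A $4$-transitive group of degree greater than $24$ contains the alternating group; this is a consequence of the classification of finite simple groups (see [Ca], Chapter 4). So the image of $\Gamma$ contains $A_r$.

Let $N=\Gamma\cap(\mathbb Z/n)^r$. It is stable under $A_r$. Let $H\subset\Gamma$ be the subgroup preserving each of the first four cycles. By transitivity, $H$ maps onto $(\mathbb Z/n)^4$. The quotient $H/N$ is $A_{r-4}$ or $S_{r-4}$, whose abelianization has order at most $2$. Hence the image of $N$ in $(\mathbb Z/n)^4$ has index at most $2$.

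This image is stable under $S_4$. It is therefore either the whole group or, for even $n$, the subgroup of vectors with even sum. In both cases $N$ contains a vector $v=(1,-1,0,0,*,\dots,*)$.

Let $\sigma$ be a $3$-cycle on the positions $1,3,4$. Then $\sigma v-v\in N$ has exactly two nonzero entries, equal to $1$ and $-1$. Its translates under $A_r$ generate the group $N_0$ of vectors with sum zero, so $N_0\subset\Gamma$.

Finally, $\Gamma/N_0$ is a subgroup of $W/N_0=\mathbb Z/n\times S_r$ whose projection to $S_r$ contains $A_r$. Its commutator subgroup is $\{0\}\times A_r$, which proves the theorem. $\square$

## Appendix A. Computation in characteristic 2

**Proposition 20.** *For $d=3$, the polynomial $\Phi_3$ is reducible over $\overline{\mathbb F}_2$.*

*Proof:* On $Y_1(3)$ we have $x_i^3=x_{i+1}-c$. Hence the form $F=\sum_{i}X_i^3(X_{i-1}-X_i)$ satisfies
$$F(x)=\sum_i(x_{i+1}-c)(x_{i-1}-x_i)=0 .$$
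Let $\omega\in\mathbb F_4$ satisfy $\omega^2+\omega+1=0$. Put
$$Q=X_0^2+\omega X_1^2+\omega^2X_2^2+X_0X_1+\omega X_1X_2+\omega^2X_2X_0,$$
and let $Q'$ be its conjugate over $\mathbb F_2$. Expanding gives $F=QQ'$.

The itineraries $(1,1,\omega)$ and $(1,1,\omega^2)$ have exact period $3$, and
$$Q(1,1,\omega)=\omega,\qquad Q'(1,1,\omega^2)=\omega^2 .$$
Evaluating on the corresponding branches shows that $Q(x)$ and $Q'(x)$ are both nonzero in $\overline{\mathbb F}_2[z,c]/(\Phi_3)$. Their product is zero, so this ring is not a domain. $\square$
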